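\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem*{theorem_A}{Recursive Formula (Thm.~\ref{thm:recursion})}
\newtheorem*{theorem_B}{Gap Theorem (Thm.~\ref{thm:gap})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\begin{document}

\title{Periods in the Tautological Lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At depth $n$, Calegari's tautological lamination of degree $q$ divides the circle
into pieces of length $2^mq^{-n}$. We show directly from the definition that $m$
counts certain return times of the piece under multiplication by $q$, and that these
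behave like the periods of a word. This gives short, self-contained proofs of
Calegari's recursive formula for the number of pieces with $m=0$, and of his
theorem that $m\le n/2$ for every piece but one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The {\em shift locus} is the space of degree $q$ polynomials whose critical points
all escape to infinity. Holding $q-2$ critical points still in B\"ottcher coordinates
and moving the last and slowest one gives a slice of this space, which Calegari
\cite{Sausages} modeled by the {\em tautological lamination}. The stationary
critical points are recorded by a set $C$ of $q-2$ leaves in the circle.

The tautological lamination is an increasing union of finite laminations $\Lambda_n$.
Pinching a circle of length $1$ along $\Lambda_n$ produces smaller circles, each of
length $2^mq^{-n}$ for some $0\le m\le n$. The number $N_q(n,m)$ of circles with a
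given $m$ does not depend on $C$. We reprove these facts, together with the two
main theorems of \cite{Calegari}, for every $q\ge 2$. The first theorem counts the
smallest circles.

\begin{theorem_A}
Starting from $N_q(0,0)=1$ and $N_q(1,0)=q-2$, we have for $n\ge 1$
$$N_q(2n,0)=qN_q(2n-1,0), \qquad N_q(2n+1,0)=qN_q(2n,0)-2N_q(n,0).$$
Moreover $\sum_n N_q(n,0)t^n=(\beta(t)-1)/qt$, with $\beta$ given by the closed
form \eqref{eq:beta}.
\end{theorem_A}

The second concerns the largest ones.

\begin{theorem_B}
$N_q(n,n)=1$, and $N_q(n,m)$ vanishes whenever $\lfloor n/2\rfloor<m<n$.
\end{theorem_B}

The proofs in \cite{Calegari}, which are the only earlier ones we know, follow two
separate routes. For the recursion, $C$ is moved to a special non-generic position,
which requires the independence of $C$ from \cite[\S 7]{Sausages}; the smallest circles
are then matched with certain leaves, and these with a variant of unbordered words.
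For the gap, the circles are matched with {\em tree polynomials} by means of the
topological theory of sausages \cite[Thms.~9.20, 9.21]{Sausages}, and the
{\em $F$-sequences} of these trees are classified.

Here both theorems come from one observation (Proposition~\ref{prop:transfer}): each piece of
$\Lambda_n$ is also a piece of a lamination obtained by pulling back $C$ under
multiplication by $q$. A piece therefore maps onto the circle in $n$ steps, each of
degree $1$ or $2$, and $m$ is the number of steps of degree $2$. We call these steps
{\em periods}. Sorting pieces by their largest period gives the recursion, and a cyclic
shift taking periods to non-periods gives the gap. No outside result is used, and
neither proof needs to change $C$.

The ingredients have a history. Pulling back laminations is due to Thurston \cite{Thurston}.
The principle that a parameter puzzle piece mirrors the dynamical piece around the
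critical value goes back to Branner--Hubbard \cite{Branner_Hubbard} and Yoccoz
\cite{Hubbard}, and Proposition~\ref{prop:transfer} is an elementary instance of it.
In degree 3 our periods correspond to the marked positions on a diagonal of the
Branner--Hubbard tableau (see \cite[\S 2]{DeMarco_Schiff}), and they are closely related to
$F$-sequences. The connection with unbordered words was found in \cite{Calegari}.
Counting such words by way of the shortest border is classical
\cite{Nielsen, Holub_Shallit}, and \S\ref{section:independence} imitates the count
of words with given periods by Guibas--Odlyzko \cite{Guibas_Odlyzko}.
The closed form \eqref{eq:beta}, and in essence its verification, are due to
Frank Calegari; see \cite[\S 2]{Calegari}.

\section{Tautological Laminations}\label{section:laminations}

\subsection{Laminations}

Let $S^1=\R/\Z$, let $\sigma(u)=qu$, and write $|X|$ for the length of $X\subset S^1$.
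A {\em leaf} is a two-point subset of $S^1$. By a {\em lamination} we mean a finite set $L$
of disjoint leaves, none of which separates the points of another.
The points of $S^1$ on no leaf fall into {\em pieces}, two points being in the same piece
if no leaf separates them. Pinching each leaf to a point divides $S^1$ into a collection of
circles, written $S^1 \bmod L$. The pieces are these circles with their pinch points removed,
so they have the same lengths.

Fix a lamination $C$ with leaves $\{\theta_j,\theta_j+1/q\}$ for $1\le j\le q-2$.
Its pieces are the $q-2$ arcs $(\theta_j,\theta_j+1/q)$ and one further piece $B$, of length $2/q$.
The map $\sigma$ induces a covering from each circle of $S^1 \bmod C$ to $S^1$. This
has degree $2$ on the {\em big} circle, which comes from $B$, and degree $1$ on the others.

A point $u$ has {\em depth} $n\ge 1$ if $\sigma^{n-1}u$ lies on a leaf of $C$, and it is
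{\em initial} if in addition $\sigma^{n-1}u$ is one of the $\theta_j$.
As in \cite{Calegari} we take $C$ generic: $1,\theta_1,\dots,\theta_{q-2}$
are linearly independent over $\Q$ (for other $C$ see Remark~\ref{rem:limit}).
Then each point has at most one depth, and the points $\sigma\theta_j$ have none.

\subsection{Pulling back}

Let $\lambda$ be a leaf whose points have a depth, and let $v\notin\lambda$. Write $J(\lambda)$
for the open arc bounded by $\lambda$ that misses $v$. It lifts to $q$ arcs in $S^1 \bmod C$,
two in the big circle and one in each of the others. The ends of these lifts are not pinch
points, so they form $q$ leaves in $S^1$ that partition $\sigma^{-1}\lambda$. We call them the
{\em $v$-preimages} of $\lambda$.

\begin{lemma}[Pullback]\label{lemma:pullback}
Let $L$ be a lamination all of whose points have a depth, and let $v$ lie in a piece $V$ of $L$.
Let $L^*$ consist of $C$ and the $v$-preimages of the leaves of $L$.
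Then $L^*$ is a lamination that depends only on $L$ and $V$.
The set $B\cap\sigma^{-1}V$ is a piece of $L^*$, and $\sigma$ maps it 2--1 onto $V$.
Every other piece of $L^*$ maps 1--1 onto a piece of $L$.
(We disregard the points $\sigma\theta_j$ in the image.)
\end{lemma}
\begin{proof}
The arcs $J(\lambda)$, $\lambda\in L$, are the same for all $v\in V$. Any two are nested
or disjoint, because $L$ is a lamination and both arcs miss $v$. The same then holds for their
lifts, so $L^*$ is a lamination.

Removing the closures of all the arcs from $S^1$ leaves $V$. Each other piece of $L$ is what
remains of one arc $J$ after removing the closures of the smaller arcs inside it.
In each circle of $S^1 \bmod C$, the pieces of $L^*$ have the same description in terms
of the lifted arcs. The piece outside all lifts is the full preimage of $V$ in that circle, and
so maps with degree $2$ in the big circle and degree $1$ in the others. A piece inside a lift
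of $J$ maps 1--1, since the lift maps homeomorphically onto $J$.
\end{proof}

Define the {\em dynamical laminations} of $v$ by $L_0(v)=\emptyset$ and
$L_{n+1}(v)=L_n(v)^*$, always taking $v$-preimages. By induction, $L_n(v)$ is defined
unless $v$ has depth less than $n$, and it contains $L_{n-1}(v)$. Its leaves pair up all the
points of depth at most $n$, each leaf joining an initial point to a non-initial point of the
same depth.

\subsection{Tautological pieces}

\begin{definition}
Each initial point $v$ of depth $n$ defines a {\em tautological leaf} of depth $n$, namely
the leaf of $L_n(v)$ that contains $v$. The set of tautological leaves of depth at most $n$ is
$\Lambda_n$.
\end{definition}

This is the lamination $\Lambda_{T,n}(C)$ of \cite[\S 3.4]{Calegari}. There one takes $x\in B$
with $\sigma^nx=\theta_j$, and its antipode $z$ in the big circle. One pulls
$\{\theta_j,\theta_j+1/q\}$ back along the orbit of $x$ without crossing $C$ or $\{x,z\}$,
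and keeps the leaf through $v=\sigma x$. Since $x$ and $z$ are the two lifts of $v$ to the big
circle, the preimages that cross neither $C$ nor $\{x,z\}$ are exactly the $v$-preimages.

\begin{proposition}[Transfer]\label{prop:transfer}
$\Lambda_n$ is a lamination, and its points are those of depth at most $n$.
If $G$ is a piece of $\Lambda_n$, then $L_n(v)$ is the same for all $v\in G$ and has $G$ as a piece.
\end{proposition}
\begin{proof}
This is trivial for $n=0$. Assume it for $n$, and let $G$ be a piece of $\Lambda_n$.
By Lemma~\ref{lemma:pullback}, $L_{n+1}(v)$ is one and the same lamination $L$ for all $v\in G$.
It is obtained from $L_n(v)$ by adding leaves that pair up the points of depth $n+1$.
As $G$ is a piece of $L_n(v)$, an added leaf that meets $G$ lies in $G$.
The initial point $u$ of such a leaf has $L_{n+1}(u)=L$, so the leaf is the tautological leaf
defined by $u$.

Every initial point of depth $n+1$ lies in some piece of $\Lambda_n$, so all
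tautological leaves of depth $n+1$ arise in this way. Thus $\Lambda_{n+1}$ is obtained from
$\Lambda_n$ by adding, inside each $G$, the leaves of the corresponding $L$ that lie in $G$.
It is therefore a lamination with the stated points, and it cuts $G$ into the same pieces as $L$ does.
\end{proof}

\section{Periods}\label{section:periods}

From now on we delete from $S^1$ the countably many points whose forward orbit meets that of some
$\theta_j$. This changes no lengths. What remains is invariant under $\sigma$ and $\sigma^{-1}$,
and on it Lemma~\ref{lemma:pullback} holds without exceptions. Until
\S\ref{section:independence}, the numbers $N_q(n,m)$ refer to our fixed $C$.

\subsection{Basic properties}

Let $G$ be a {\em piece of depth $n$}, meaning a piece of $\Lambda_n$, and let $v\in G$.
For $k\le n$ write $G_k$ for the piece of depth $k$ containing $G$. By
Proposition~\ref{prop:transfer} this is also the piece of $L_k(v)$ containing $v$.
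By Lemma~\ref{lemma:pullback}, $\sigma^pG$ is a piece of $L_{n-p}(v)$, and each map in the chain
\begin{equation}\label{eq:chain}
G\longrightarrow\sigma G\longrightarrow\cdots\longrightarrow\sigma^nG=S^1
\end{equation}
is 1--1 or 2--1.

\begin{definition}
A number $p\in\{1,\dots,n\}$ is a {\em period} of $G$ if the $p$th map in \eqref{eq:chain}
is 2--1. The set of periods is $\Pi(G)$, and $G$ is {\em short} if it has none.
\end{definition}

Since $\sigma$ locally multiplies length by $q$, we get
$$|G|=2^{\#\Pi(G)}q^{-n}.$$
So all lengths have the asserted form, and {\em $N_q(n,m)$ is the number of pieces of depth $n$
with exactly $m$ periods}.

\begin{lemma}[Periods]\label{lemma:periods}
Let $G$ have depth $n$, let $v\in G$, and let $1\le p\le n$.
\begin{enumerate}
\item $\sigma^{p-1}G$ is contained in $B$ or disjoint from it.
\item $p$ is a period of $G$ if and only if $\sigma^{p-1}v\in B$ and $\sigma^pv\in G_{n-p}$.
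\item If $p$ is a period of $G$, then $\sigma^pG=G_{n-p}$, and the larger periods of $G$ are the numbers
$p+i$ with $i\in\Pi(G_{n-p})$.
\item If $p$ is a period of $G$, then it is a period of $G_k$ for $p\le k\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\sigma^{p-1}G$ is a piece of $L_{n-p+1}(v)$, and this lamination contains $C$. This gives (1).
By Lemma~\ref{lemma:pullback}, the only piece of $L_{n-p+1}(v)$ that maps 2--1 is
$B\cap\sigma^{-1}G_{n-p}$. This gives (2). It also shows that after a period $p$ the
chain \eqref{eq:chain} continues as the chain of $G_{n-p}$, which is (3).
Finally (4) follows from (2), since $G_{n-p}\subset G_{k-p}$.
\end{proof}

\begin{example}[Degree 3]
Let $q=3$ and let $\theta_1$ increase to $0$, so that $B$ tends to $(1/3,1)$. In the limit there are
five pieces of depth $2$. The arcs $(0,1/9)$, $(1/3,4/9)$ and $(2/3,7/9)$ are short. The arc
$(1/9,1/3)$ maps 1--1 onto $B$, which maps 2--1 onto $S^1$, so its only period is $2$.
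The piece $(4/9,2/3)\cup(7/9,1)$ maps 2--1 onto $B$, and has periods $1$ and $2$.
\end{example}

\subsection{Short pieces}

For a piece $H$ of depth $k$ and $p\ge 1$, let $R_p(H)$ be the union of the pieces of depth
$k+p$ inside $H$ that have $p$ as a period. By Lemma~\ref{lemma:periods}(2),
$$R_p(H)=H\cap\sigma^{-(p-1)}(B\cap\sigma^{-1}H).$$
The map $\sigma^k:H\to S^1$ has constant degree, and taking preimages under $\sigma$ preserves length.
Hence $|H\cap\sigma^{-j}X|=|H|\,|X|$ for every $j\ge k$ and every finite union of arcs $X$.
As $|B\cap\sigma^{-1}H|=2|H|/q$, we obtain
\begin{equation}\label{eq:return}
|R_p(H)|=2|H|^2/q\qquad\text{for }p>k.
\end{equation}

\begin{theorem}[Recursive Formula]\label{thm:recursion}
Starting from $N_q(0,0)=1$ and $N_q(1,0)=q-2$, we have for $n\ge 1$
$$N_q(2n,0)=qN_q(2n-1,0), \qquad N_q(2n+1,0)=qN_q(2n,0)-2N_q(n,0).$$
Moreover $\sum_n N_q(n,0)t^n=(\beta(t)-1)/qt$, where
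\begin{equation}\label{eq:beta}
\beta(t)=\Bigl(1+\sum_{n\ge1}(-q)^{s(n)}\bigl(1-(-2)^{e(n)}\bigr)t^n\Bigr)
\prod_{j\ge0}\frac{1}{1-qt^{2^j}}.
\end{equation}
Here $s(n)$ is the binary digit sum of $n$, and $e(n)$ is the exponent of $2$ in $n$.
\end{theorem}
\begin{proof}
Let $G$ be a piece of depth $n$ that is not short. By Lemma~\ref{lemma:periods}(3), there is exactly
one period $p$ of $G$ for which $H=G_{n-p}$ is short, namely the largest. We must have $p>n-p$,
since otherwise $p$ would be a period of $H$ by Lemma~\ref{lemma:periods}(4).
So the union of the non-short pieces of depth $n$ is the disjoint union of the sets $R_{n-k}(H)$,
where $2k<n$ and $H$ is a short piece of depth $k$. Taking lengths and using \eqref{eq:return},
$$N_q(n,0)\,q^{-n}=1-2\sum_{0\le 2k<n}N_q(k,0)\,q^{-2k-1}.$$
The cases $n=0,1$ are the initial values. The sum is unchanged in passing from depth $2n-1$ to $2n$,
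and it gains the single term $k=n$ in passing from $2n$ to $2n+1$. This is the recursion.

In terms of $\beta(t)=1+qt\sum_n N_q(n,0)t^n$, the recursion reads $(1-qt)\beta(t)=3-2\beta(t^2)$.
Put $P(t)=\prod_{j\ge0}(1-qt^{2^j})=\sum_{n\ge0}(-q)^{s(n)}t^n$. Multiplying by $P(t^2)$ gives
$$\beta(t)P(t)=3P(t^2)-2\beta(t^2)P(t^2).$$
So the coefficients $h(n)$ of $\beta P$ satisfy $h(0)=1$, $h(n)=0$ for odd $n$, and
$h(2n)=3(-q)^{s(n)}-2h(n)$. Induction on $e(n)$ gives \eqref{eq:beta}.
The coefficients of $P$ and $\beta P$ grow at most polynomially, so the formula also continues
$\beta$ meromorphically to the unit disk.
\end{proof}

\subsection{Long pieces}

\begin{theorem}[Gap]\label{thm:gap}
$N_q(n,n)=1$, and $N_q(n,m)$ vanishes whenever $\lfloor n/2\rfloor<m<n$.
\end{theorem}
\begin{proof}
Let $M_n$ be the set of $u$ with $\sigma^iu\in B$ for $0\le i<n$. Then $M_0=S^1$ and
$M_{n+1}=B\cap\sigma^{-1}M_n$, so $|M_n|=2^nq^{-n}$. By induction $M_n$ is a piece of depth $n$.
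Indeed, if this holds for $n$ and $v\in M_{n+1}\subset M_n$, then $M_{n+1}$ is the piece of
$L_{n+1}(v)$ containing $v$ by Lemma~\ref{lemma:pullback}, and Proposition~\ref{prop:transfer} applies.

It remains to show that any other piece $G$ of depth $n$ has at most $n/2$ periods.
Choose $v\in G$ and form a binary word $w_0w_1\cdots w_n$ as follows: $w_0=1$, and for $i\ge1$ we set
$w_i=1$ exactly when $\sigma^{i-1}v\in B$. If $p$ is a period of $G$, then
Lemma~\ref{lemma:periods}(2) says that $w_p=1$ and that $v$ and $\sigma^pv$ both lie in $G_{n-p}$.
Applying Lemma~\ref{lemma:periods}(1) to $G_{n-p}$, we find
$$w_{p+i}=w_i\qquad\text{for }0\le i\le n-p.$$

Since $v\notin M_n$, there is a least $r$ with $w_r=0$. No $p\le r$ is a period, as this would
give $w_r=w_{r-p}=1$. And if $p$ is a period with $p+r\le n$, then $w_{p+r}=w_r=0$, so $p+r$ is
not a period. Therefore the permutation $p\mapsto p+r \pmod n$ of $\{1,\dots,n\}$ takes every period
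to a non-period, and $\#\Pi(G)\le n/2$.
\end{proof}

\begin{remark}
The index $r$ marks the first departure from the largest piece. The analogous index for trees is
also the starting point of the estimate in \cite[\S 5]{Calegari}.
\end{remark}

\section{Independence of $C$}\label{section:independence}

Both theorems are now proved for each generic $C$. To justify the notation $N_q(n,m)$ for the
remaining values of $m$, we show that $C$ does not affect any of these counts.
For $\Pi\subset\{1,\dots,n\}$, let $\mu_n(\Pi)$ be the total length of the pieces of depth $n$
whose set of periods is $\Pi$.

\begin{proposition}[Independence]\label{prop:independence}
The numbers $\mu_n(\Pi)$ do not depend on $C$. Hence neither does
$N_q(n,m)=2^{-m}q^n\sum_{\#\Pi=m}\mu_n(\Pi)$.
\end{proposition}
\begin{proof}
Suppose $\Pi$ has least element $p$, and put $k=n-p$ and $\Pi'=\{i\ge1: p+i\in\Pi\}$.
By Lemma~\ref{lemma:periods}(3), the union of the pieces $G$ of depth $n$ with
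$\Pi(G)\cap[p,n]=\Pi$ is the union of the sets $R_p(H)$, where $H$ has depth $k$ and $\Pi(H)=\Pi'$.
For each such $H$ we have $|R_p(H)|=c|H|$, where
$$c=\begin{cases}
2^{\#\Pi'+1}q^{-k-1}&\text{if }p>k,\\
0&\text{if }p\le k\text{ and }p\notin\Pi',\\
2^{\#(\Pi'\cap[1,p])}q^{-p}&\text{if }p\in\Pi'.
\end{cases}$$
The first case is \eqref{eq:return}, and the second is Lemma~\ref{lemma:periods}(4).
In the third, $\sigma^{p-1}H\subset B$, so $R_p(H)=H\cap\sigma^{-p}H$; and $\sigma^p$ maps $H$ onto
$H_{k-p}\supset H$ with degree $2^{\#(\Pi'\cap[1,p])}$. Summing over $H$ gives
\begin{equation}\label{eq:all}
\sum_{\Sigma\,:\,\Sigma\cap[p,n]=\Pi}\mu_n(\Sigma)=c\,\mu_k(\Pi').
\end{equation}
Every $\Sigma\ne\Pi$ in this sum has least element smaller than $p$. So \eqref{eq:all} and
$\sum_\Sigma\mu_n(\Sigma)=1$ determine all the $\mu_n(\Pi)$, by induction on $n$ and then on $p$,
without reference to $C$.
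\end{proof}

\begin{remark}\label{rem:limit}
A non-generic $C$, such as the normalization $\theta_j=(j-1)/q$ of \cite{Calegari}, is interpreted
there as a limit of generic ones. The list of lengths at depth $n$ is constant along such a limit,
so both theorems hold in that setting too.
\end{remark}

\begin{example}[Table of values]
For $q=3$ and $n=5$, solving \eqref{eq:all} gives the following numbers of pieces.
No other set of periods occurs.
$$\begin{array}{c|cccccccc}
\Pi&\emptyset&\{3\}&\{4\}&\{5\}&\{2,4\}&\{3,5\}&\{4,5\}&\{1,\dots,5\}\\ \hline
\text{pieces}&57&3&7&41&1&2&10&1
\end{array}$$
Thus $N_3(5,m)=57,51,13,0,0,1$ for $m=0,\dots,5$, in agreement with \cite[Table~1]{Calegari}.
\end{example}

\end{document}
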